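# A short proof of the Berarducci–Mamino discreteness theorem for Skolem functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berarducci and Mamino proved that, for a Skolem function $Q$ and a surreal number $c\ge1$, the standard parts of the ratios $(h/Q)^c$, with $h$ a Skolem function, have no accumulation point in $\mathbb R$. We give a short elementary proof. We show that every sequence of Skolem functions has a nondecreasing convex subsequence, and the theorem follows in a few lines. The only analytic input is $e^t\ge 1+t$. Ehrenfeucht's theorem that the Skolem functions are well ordered, on which the earlier proofs rest, is obtained as a by-product.

## 1. Introduction

The set $\mathrm{Sk}$ of *Skolem functions* is the smallest set of functions on $(0,\infty)$ that contains $1$ and the identity and is closed under $f+g$, $fg$ and $f^g$ [10]. It is totally ordered by eventual dominance (Hardy [7]). Ehrenfeucht [5] deduced from Kruskal's tree theorem that it is well ordered.

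Evaluation at $\omega$ identifies $\mathrm{Sk}$ with an ordered subset of the surreal numbers $\mathbf{No}$. With this identification, the main theorem of [1] is the following.

> **Theorem** (Berarducci–Mamino [1, Theorem 11.1]). Let $c\ge1$ be a surreal number and let $Q\in\mathrm{Sk}$. The set of reals $r>0$ such that $(h/Q)^c\sim r$ for some $h\in\mathrm{Sk}$ is well ordered and has no accumulation point in $\mathbb R$. Hence it has order type at most $\omega$.

Here $u\sim r$ means that $u-r$ is *infinitesimal*, that is, $|u-r|<1/n$ for all positive integers $n$.

### Previous proofs

Van den Dries and Levitz [4] obtained discreteness results for the fragment below $2^{2^x}$. I know of two proofs of the full theorem.

The proof in [1] uses Ehrenfeucht's theorem to choose the least $Q$ that fails for some $c$, and then minimizes an integer bound attached to the counterexample. It treats products, powers and sums separately. Sums split further into finite and infinite $c$, with two and three subcases respectively. The argument relies on three preparatory sections [1, §§8–10]: a calculus of asymptotic relations at scale $c$, the integrality of bounded differences of Skolem functions (derived from series expansions), and a decomposition into irreducible components.

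Weiermann [11, §4] reproves the theorem in any elementary extension of the real exponential field, as a step in his recent preprint showing that $\mathrm{Sk}$ has order type $\varepsilon_0$. His proof avoids series expansions. It retains Ehrenfeucht's theorem, the double minimization, the case analysis, and versions of the three preparatory results.

### What is new

We prove a stronger statement that mentions neither $Q$, nor $c$, nor any asymptotic relation.

Throughout, $K$ is an ordered field with an increasing isomorphism $\exp:(K,+)\to(K^{>0},\cdot)$ such that
$$\exp t\ge 1+t\qquad\text{for all }t\in K.$$
We write $\log$ for its inverse and put $a^b=\exp(b\log a)$ for $a>0$. Fix $x\in K$ with $x\ge2$. Let $S$ be the smallest subset of $K$ that contains $1$ and $x$ and is closed under sums, products and powers.

**Definition.** A sequence $(a_n)_{n\ge0}$ in $K$ is *spreading* if
$$0\le a_j-a_i\le a_k-a_j\qquad\text{whenever } i<j<k.$$
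A subset of $K$ is *sparse* if every sequence in it has a spreading subsequence.

Thus a sequence is spreading when all its subsequences are nondecreasing and convex. Constant sequences are spreading.

**Theorem 1.** *The set $S$ is sparse.*

**Theorem 2.** *Suppose that $K$ contains $\mathbb R$ as an ordered subfield, and let $Q,c\in K$ with $Q>0$ and $c\ge1$. For every real $M$, there are only finitely many reals $r\le M$ such that $(h/Q)^c-r$ is infinitesimal for some $h\in S$.*

To obtain the Berarducci–Mamino theorem, take $K=\mathbf{No}$ with Gonshor's exponential [6], and take $x=\omega$, so that $S=\mathrm{Sk}$. The axioms above hold because $\mathbf{No}$ is an elementary extension of the real exponential field [3]. (To avoid proper classes, use the subfield generated by $\mathbb R$, $\omega$ and $c$ under $\exp$ and $\log$.) A set of reals with only finitely many elements below each bound is well ordered, has no accumulation point, and has order type at most $\omega$. Weiermann's version is a special case of Theorem 2 in the same way.

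The proofs of Theorems 1 and 2 cite no outside result. They rest on two observations: the three operations preserve spreading sequences, and a nontrivial product or power is at least twice each of its arguments.

## 2. The operations preserve spreading sequences

We first check Bernoulli's inequality in $K$:
$$z^b\ge 1+b(z-1)\qquad(z>0,\ b\ge1).\tag{1}$$
From $1/z=\exp(-\log z)\ge1-\log z$ we get $z\log z\ge z-1$. Hence
$$z^b=z\exp\big((b-1)\log z\big)\ge z+(b-1)z\log z\ge z+(b-1)(z-1),$$
which is (1).

**Lemma 3.** *If $(a_n)$ and $(b_n)$ are spreading sequences with all terms at least $1$, then $(a_n+b_n)$, $(a_nb_n)$ and $(a_n^{b_n})$ are spreading.*

*Proof.* The claim for sums is immediate. The other two sequences are nondecreasing, so only the second inequality of the definition needs proof. Let $i<j<k$. For products,
$$
\begin{aligned}
a_jb_j-a_ib_i&=(a_j-a_i)b_j+a_i(b_j-b_i)\\
&\le(a_k-a_j)b_k+a_j(b_k-b_j)=a_kb_k-a_jb_j.
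\end{aligned}
$$

For powers, put $b=b_j$ and $\lambda=a_j^{\,b_j-b_i}\ge1$. Then $a_i^{\,b_j-b_i}\le\lambda\le a_k^{\,b_k-b_j}$, which gives the first inequality in
$$a_i^{b_i}+a_k^{b_k}\ \ge\ \lambda^{-1}a_i^b+\lambda a_k^b\ \ge\ a_i^b+a_k^b\ \ge\ 2a_j^{b}.$$
The second holds because the difference of its two sides is $(\lambda-1)(a_k^b-\lambda^{-1}a_i^b)\ge0$. The third follows from (1):
$$(a_i/a_j)^b+(a_k/a_j)^b\ge2+b\,\frac{a_i+a_k-2a_j}{a_j}\ge2.\qquad\square$$

For $A\subseteq S$, let $A'\subseteq S$ be the result of one round of the operations:
$$A'=\{1,x\}\cup A\cup\{f+g,\ fg,\ f^g: f,g\in A\}.$$

**Corollary 4.** *If $A\subseteq S$ is sparse, then so is $A'$.*

*Proof.* A sequence in $A'$ has a subsequence that is constant, or lies in $A$, or has the form $(f_n*g_n)$ with $f_n,g_n\in A$ and one fixed operation $*$. The first two cases are clear. In the third, pass to a subsequence on which $(f_n)$ is spreading, and then to a further one on which $(g_n)$ is also spreading. Now apply Lemma 3. $\square$

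## 3. Proof of Theorem 1

If $f,g\ge2$, then (1) gives $f^{g-1}\ge1+(g-1)(f-1)\ge g$. Therefore
$$f^g\ge fg\ge2\max(f,g)\qquad(f,g\ge2).\tag{2}$$
A product or power with an argument equal to $1$ is equal to one of its arguments. It follows by induction on terms that every element of $S$ is either $1$ or at least $2$.

Write $S_{<t}=\{h\in S:h<t\}$ and $A''=(A')'$.

**Lemma 5.** *Let $A\subseteq S$, and suppose that $A'\setminus A$ has a least element $H$. Then $S_{<2H}\subseteq A''$.*

*Proof.* Since $A\subseteq A''$, it suffices to consider $h\in S\setminus A$. Take a shortest term in $1$, $x$ and the three operations whose value is $h$. No product or power in this term has an argument of value $1$, since the term could then be shortened. So, by (2), each step from a subterm to its parent either adds an element of $S$ to the value or at least doubles the value.

Choose a minimal subterm whose value $p$ is not in $A$. This subterm is $1$ or $x$, or else both its arguments have values in $A$. Thus $p\in A'\setminus A$, and so $h\ge p\ge H$. As $h\in S\setminus A$ was arbitrary, this shows that $S_{<H}\subseteq A$.

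Now suppose that $h<2H$. Then no step on the way from $p$ up to $h$ doubles the value, so all these steps are additions. Hence $h=p$, or $h=p+v$ with $v\in S$. In the second case $v=h-p<H$, so $v\in A$. In both cases $h\in A''$. $\square$

*Proof of Theorem 1.* Let
$$A=\{a\in S:\ S_{<2a}\text{ is sparse}\}.$$

*The set $A$ is sparse.* Let $(a_n)$ be a sequence in $A$. Suppose first that, for some $m$, there are infinitely many $n$ with $a_n<2a_m$. These terms lie in the sparse set $S_{<2a_m}$, so they have a spreading subsequence. Otherwise, we can pass to a subsequence in which each term is at least twice the preceding one. This subsequence is spreading, because for $i<j<k$,
$$0\le a_j-a_i\le a_j\le a_k-a_j.$$

*The set $A$ equals $S$.* By Corollary 4, $A'$ and $A''$ are sparse. Suppose that $A'\setminus A$ is nonempty. A sparse set contains no infinite strictly decreasing sequence, so $A'\setminus A$ has a least element $H$. By Lemma 5, $S_{<2H}$ is a subset of $A''$, and is therefore sparse. This says that $H\in A$, a contradiction.

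Hence $A'=A$. So $A$ contains $1$ and $x$ and is closed under the three operations, which gives $A=S$. $\square$

## 4. Proof of Theorem 2

Suppose that $r_0,r_1,\ldots\le M$ are distinct reals, and that $(h_n/Q)^c-r_n$ is infinitesimal with $h_n\in S$. By Theorem 1, we may pass to a subsequence and assume that $(h_n)$ is spreading. Lemma 3, with the constant exponent $c\ge1$, shows that $(h_n^c)$ is spreading. So is its positive multiple $\big((h_n/Q)^c\big)$.

A real number that is at least some infinitesimal is nonnegative. The inequalities that define a spreading sequence therefore pass to $(r_n)$. As the $r_n$ are distinct,
$$0<r_1-r_0\le r_2-r_1\le r_3-r_2\le\cdots.$$
Thus $r_n\ge r_0+n(r_1-r_0)$ for all $n$, contradicting $r_n\le M$. $\square$

This completes the proof of the Berarducci–Mamino theorem.

## 5. Remarks

**Well-ordering.** Sparse sets are well ordered. Theorem 1 therefore also proves Ehrenfeucht's theorem, without Kruskal's theorem or a minimal bad sequence.

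**Coefficients of expansions.** Let $K\supseteq\mathbb R$ and $a,b\in K$ with $b>0$. The map $h\mapsto(h-a)/b$ preserves spreading sequences. The argument of Section 4 then shows that, below any real bound, there are only finitely many reals $r$ with $h=a+rb+o(b)$ for some $h\in S$. This contains the discreteness of the successive coefficients of Skolem functions [1, Corollary 11.4].

**The generator.** The proof works unchanged with finitely many generators $x_1,\dots,x_m\ge2$ in place of $x$. The hypothesis $x\ge2$ cannot be weakened to $x>1$. For $K=\mathbb R$ and $x=\sqrt2$, the towers $x,x^x,x^{x^x},\dots$ increase strictly and stay below $2$, so they have no spreading subsequence.

**Sources of the ideas.** Extracting subsequences one argument at a time and passing to minimal subterms are standard devices in the theory of well-quasi-orders [8, 9]. Subsequences with rapidly growing differences are a standard tool in Ramsey theory; see, for example, [2]. Lemma 3 is a discrete form of the familiar fact that sums, products and powers of nondecreasing convex functions with values at least $1$ are convex. Weiermann [11] had already shown that the surreal numbers are not essential to the theorem.
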